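\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pthr}{p^{\mathrm{thr}}_{\mathrm{del}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof that the zero-rate threshold for\\ adversarial bit-deletions is less than $\tfrac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guruswami, He and Li that, for an absolute constant $\delta>0$, a binary code of length $N$ correcting $(1/2-\delta)N$ adversarial deletions has at most $2^{\mathrm{poly}\log N}$ codewords. The proof gives $\delta=2^{-16}$ and quotes nothing beyond Pinsker's inequality.

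To find a long common subsequence of two strings, we cut each into segments, pair the segments by a random shift, and match only zeros or only ones within each pair. The main step is to split every segment that is very rich in zeros into several segments before the shift is chosen. This lets us treat all long oscillations at a single scale.
\end{abstract}

\section{Introduction}

An adversarial deletion channel receives $N$ bits, removes up to $pN$ of them, and delivers the rest without marking the gaps. A code $C\subseteq\{0,1\}^N$ can be decoded without error on this channel exactly when $\LCS(x,y)<(1-p)N$ for all distinct $x,y\in C$, where $\LCS$ denotes the length of a longest common subsequence. We then say that $C$ \emph{tolerates $pN$ deletions}. The \emph{zero-rate threshold} $\pthr$ is the supremum of those $p$ for which, for some $\alpha>0$ and infinitely many $N$, a code of size at least $2^{\alpha N}$ tolerates $pN$ deletions.

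Matching a shared majority bit shows that $\pthr\le1/2$. For years no better bound was known, which left the following question open (see \cite{KMTU11,BGH17}).
\begin{quote}
\emph{Can codes of positive rate tolerate deletion fractions arbitrarily close to $1/2$?}
\end{quote}
Guruswami, He and Li \cite{GHL23} showed that they cannot, through a long analysis of how strings oscillate at many scales. Hamai \cite{Ham26} has recently proved that $\pthr=\sqrt2-1$, matching the construction of Bukh, Guruswami and H{\aa}stad \cite{BGH17}.

\subsection{Our results}

We give a short proof of the main theorem of \cite{GHL23}, including its quasi-polynomial size bound.

\begin{theorem}\label{thm:main}
Let $\delta_0=2^{-16}$ and $A=2^{24}$. If $N$ is sufficiently large and $C\subseteq\{0,1\}^N$ tolerates $(\frac12-\delta_0)N$ deletions, then $|C|\le2^{(\log N)^A}$. In particular, $\pthr\le\frac12-\delta_0$.
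\end{theorem}

The constant $\delta_0$ is larger than the $10^{-40}$ stated in \cite{GHL23}, but much smaller than those in the recent works discussed below. Our contribution is the simplicity of the proof, and in particular Lemma~\ref{lem:blue}.

\subsection{Related works}

\noindent\textbf{The original proof.}
Our outline comes from \cite{GHL23}: index a string by its ones, distinguish Imbalanced, Green and Blue cases, shift at random, regularize by entropy, and pigeonhole on statistics. Lemmas~\ref{lem:entropy} and~\ref{lem:green} are variants of Lemmas~5.4 and~6.1 there. We replace the two hardest parts of that proof. Its structure lemma, which classifies strings by flags of many lengths, becomes the averaged identity of Lemma~\ref{lem:structure}. Its Blue-Yellow matching, which lets one string drift ahead and then cancels the drift using reversed strings, becomes the single symmetric alignment of Lemma~\ref{lem:blue}. A weaker form of the original structure lemma, still based on flags, appears in work of He and Li on approximating the LCS \cite{HL22}.

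\head{The exact threshold.}
Hamai \cite{Ham26} runs two bounded walks from opposite ends of the strings and compares such walks across directions and heights. The walks define a level function and two types of marks on the grid of position pairs, and the proof counts marks and levels in a diagonal band. It also uses repetition of bits, an entropy lemma of the same form as ours, and pigeonholing. We keep these last three steps and need none of the others, at the price of losing the optimal constant. The size bound stated in \cite{Ham26} is $2^{o(N)}$, though we expect that the method also gives a quasi-polynomial bound above the threshold.

\head{Deficits and regularity.}
According to \cite{Ham26}, a preprint of Mergen \cite{Mer26} reports a quasi-polynomial bound for deletion fractions above $0.488608$. That preprint and two unverified notes \cite{AIT26} select a window width by a deficit condition, so our choice of scale has a precedent there. We know these works only through Hamai's account, which mentions matchings of demands to tokens, randomly marked intervals, and alignments led from opposite ends. None of these is used here. Regularity lemmas for strings go back to Axenovich, Person and Puzynina \cite{APP13}.

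\section{Proof overview}

Suppose that $s$ and $t$ have similar statistics, with $\ell$ ones and about $\ell$ zeros each. Matching all the ones gives a common subsequence of length $\ell$, and we want to beat this by a constant factor. Cut both strings into blocks of $m$ ones, and pair block $i$ of $s$ with block $i+\Delta$ of $t$. Each pair is worth $m$ matched ones. The total is close to $\ell$ for every small $\Delta$, so we may take $\Delta$ at random.

\head{Choosing the scale.}
A block has about $m$ zeros on average. Let $d_m$ be the mean shortfall from $m$ zeros, divided by $m$. This deficit can only fall when $m$ doubles, and we choose $m$ with $d_m>1/16\ge d_{2m}$. The zeros missing from poor blocks must turn up in rich blocks, and there are two ways for this to happen.

\head{Green strategy.}
If many blocks are moderately rich, a random shift pairs many of them with each other. In these pairs we gain by matching zeros.

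\head{Blue strategy.}
Otherwise the surplus sits in very rich blocks. These may be too few to meet each other, so we split them. A block with $k$ times its share of zeros becomes $k$ \emph{fragments}, each holding one share. For example, with two ones per block,
\[
0101\mid 00000011\mid 0011
\qquad\text{becomes}\qquad
0101\mid 00\mid 00\mid 0011\mid 0011 .
\]
We do this to both strings at scale $2m$, where a typical block has nearly its full share of zeros. A fragment paired with a typical block is then worth nearly as much as an ordinary pair, and there are now more pairs. Both strings gain equally many segments, so there is no drift to correct.

\head{Regularity and pigeonholing.}
A fragment is paired with a nearby segment, so the deficit must be small locally as well as on average. An entropy argument divides any string into $\mathrm{poly}\log N$ substrings, half of which have this property. A code of quasi-polynomial size contains two words with the same statistics on all these substrings.

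\head{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:structure} and~\ref{sec:entropy} concern a single string, Sections~\ref{sec:green} and~\ref{sec:blue} carry out the two strategies, and Section~\ref{sec:wrapup} proves Theorem~\ref{thm:main}.

\section{Preliminaries and Notation}\label{sec:prelim}

\noindent\textbf{Constants and conventions.}
Let $K=2^{12}$ and $\eps=1/K$. Logarithms are base two, $a^+=\max(a,0)$, and $z(w)$ counts the zeros of a binary string $w$. We freely use the inequality $\LCS(ss',tt')\ge\LCS(s,t)+\LCS(s',t')$.

\head{Blocks and parts.}
A \emph{scale} is one of the numbers $1,2,4,\dots$. A string $w$ is \emph{dyadic} if it ends in a one and its number $\ell$ of ones is a scale. For a scale $m\le\ell$, cutting $w$ after every $m$-th one divides it into $\ell/m$ dyadic strings, its \emph{$m$-blocks}. When $\ell\ge K$, the $(\ell/K)$-blocks are called the $K$ \emph{parts} of $w$.

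\head{Doubling and shifting.}
Let $\hat x$ be the string obtained by writing each bit of $x$ twice.

\begin{lemma}\label{lem:double}
For all strings $x$ and $y$, we have $\LCS(x,y)\ge\frac12\LCS(\hat x,\hat y)$.
\end{lemma}
\begin{proof}
Keep the odd-numbered symbols of a common subsequence of $\hat x$ and $\hat y$. In each doubled string their positions are at least two apart, so they come from distinct bits of the original string.
\end{proof}

\begin{lemma}[Random shift]\label{lem:shift}
Let $m$ and $R\le T$ be positive integers. Suppose that $s=s_1\cdots s_T$ and $t=t_1\cdots t_T$, where the substrings satisfy $\LCS(s_i,t_j)\ge m(1+a_{ij})$ for real numbers $a_{ij}$. Then
\[
\LCS(s,t)\ge m\Big(T-R+\frac1{2R}\sum_{-R<j-i\le R}a_{ij}\Big).
\]
\end{lemma}
\begin{proof}
For each integer $\Delta$ with $-R<\Delta\le R$, at least $T-R$ pairs $(i,j)$ have $j-i=\Delta$. Hence $\LCS(s,t)\ge m(T-R+\sum_{j-i=\Delta}a_{ij})$. Now average over $\Delta$.
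\end{proof}

\section{The structure lemma}\label{sec:structure}

We describe a string at each scale by three numbers.

\begin{definition}
Let $B$ be a uniformly random $m$-block of a dyadic string $w$, and let $r=z(B)/m$ be its \emph{rate}. The \emph{deficit}, \emph{Green surplus} and \emph{Blue surplus} of $w$ at scale $m$ are
\[
d_m(w)=\E\,(1-r)^+,\qquad g_m(w)=\E\min\{(r-1)^+,3\},\qquad b_m(w)=\E\,(\lfloor r\rfloor-1)^+ .
\]
\end{definition}

Each of these is the average of its values on the blocks of $w$ at any larger scale.

\begin{lemma}[Structure lemma]\label{lem:structure}
If $w$ is dyadic with $\ell$ ones and $m<\ell$ is a scale, then
\[
d_{2m}(w)\le d_m(w)\le d_\ell(w)+g_m(w)+b_{2m}(w).
\]
\end{lemma}
\begin{proof}
The rate $r'$ of a $2m$-block is the mean of the rates $r_1,r_2$ of its two $m$-blocks, so the first inequality follows from the convexity of $(1-r)^+$. For the second, average the identity
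\[
(1-r)^+=(1-r)+\min\{(r-1)^+,3\}+(r-4)^+
\]
over the $m$-blocks. The first term on the right gives $1-z(w)/\ell\le d_\ell(w)$, and the second gives $g_m(w)$. The third gives at most $b_{2m}(w)$, because $r_1,r_2\ge0$ implies
\[
\tfrac12\big((r_1-4)^++(r_2-4)^+\big)\le\tfrac12(r_1+r_2-4)^+=(r'-2)^+\le(\lfloor r'\rfloor-1)^+.\qedhere
\]
\end{proof}

\section{The entropy regularity argument}\label{sec:entropy}

Write $H(p)=-\sum_i p_i\log p_i$ and $D(p\|q)=\sum_i p_i\log(p_i/q_i)$ for distributions $p,q$ on a finite set. We use Pinsker's inequality \cite[Lemma 11.6.1]{CT06} in the form $D(p\|q)\ge2(p(E)-q(E))^2$ for every event $E$.

\begin{definition}
Let $M$ be a scale. A dyadic string $w$ with at least $KM$ ones is \emph{$M$-regular} if $d_m(P)\le d_m(w)+\frac1{16}$ for every part $P$ of $w$ and every scale $m\le M$.
\end{definition}

\begin{lemma}[Regularity]\label{lem:entropy}
Let $w$ be dyadic with $L=2^n$ ones. Put $J=\lceil2^{20}\log(n+2)\rceil$ and $M=L/K^J$, and suppose that $M\ge1$. Then for some scale $\ell$ with $KM\le\ell\le L$, at least half of the $\ell$-blocks of $w$ are $M$-regular.
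\end{lemma}
\begin{proof}
For a dyadic string $u$ with at least $M$ ones, let
\[
p_u=\big(1-d_1(u),\ d_1(u)-d_2(u),\ d_2(u)-d_4(u),\ \dots,\ d_{M/2}(u)-d_M(u),\ d_M(u)\big).
\]
By Lemma~\ref{lem:structure}, this is a probability distribution on at most $n+2$ points. For $m\le M$, the number $d_m(u)$ is the probability of an event that depends only on $m$. If $u$ has at least $KM$ ones, then $p_u$ is the average of $p_P$ over the parts $P$ of $u$, and therefore
\[
H(p_u)-\frac1K\sum_P H(p_P)=\frac1K\sum_P D(p_P\|p_u).
\]
By Pinsker's inequality this is nonnegative, and it is at least $\frac2K\cdot16^{-2}=2^{-19}$ if $u$ is not $M$-regular.

Let $H_j$ be the average of $H(p_u)$ over the $(L/K^j)$-blocks $u$ of $w$. If the lemma fails, then $H_j-H_{j+1}>2^{-20}$ for all $0\le j<J$. Summing gives $H_0>2^{-20}J\ge\log(n+2)$, which is impossible on $n+2$ points.
\end{proof}

\section{Green case}\label{sec:green}

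A Green surplus can be collected by shifting the blocks as they are.

\begin{lemma}[Green matching lemma]\label{lem:green}
Let $s$ and $t$ be dyadic with $\ell$ ones each, and let $m\le\ell/K$ be a scale. If $g_m$ takes equal values on corresponding parts of $s$ and $t$, then
\[
\LCS(s,t)\ge\big(1-\eps+\tfrac16g_m(s)^2\big)\ell .
\]
\end{lemma}
\begin{proof}
Let $s_i$ and $t_j$ be the $m$-blocks of $s$ and $t$. Each part contains $R=\ell/(Km)$ of them. For a block $B$ of rate $r$, put $e(B)=\min\{(r-1)^+,3\}$. Matching either ones or zeros gives
\[
\LCS(s_i,t_j)\ge m\big(1+\min\{e(s_i),e(t_j)\}\big)\ge m\big(1+\tfrac13e(s_i)e(t_j)\big).
\]
Apply Lemma~\ref{lem:shift} with $T=KR$ and $a_{ij}=e(s_i)e(t_j)/3\ge0$. Blocks in corresponding parts have $|i-j|<R$. Keeping only these terms and summing over the parts $P$ of $s$, we get
\[
\LCS(s,t)\ge m\Big(KR-R+\frac1{6R}\sum_P\big(R\,g_m(P)\big)^2\Big)\ge mKR\big(1-\eps+\tfrac16g_m(s)^2\big),
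\]
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\section{Blue case}\label{sec:blue}

To collect a Blue surplus, we split the rich blocks before shifting.

\begin{lemma}[Blue matching lemma]\label{lem:blue}
Let $s$ and $t$ be dyadic with $\ell$ ones each, and let $m\le\ell/K$ be a scale. If $b_m(s)=b_m(t)$ and every part $P$ of either string has $d_m(P)\le\frac18$, then
\[
\LCS(s,t)\ge\big(1-\eps+\tfrac14b_m(s)\big)\ell .
\]
\end{lemma}
\begin{proof}
Put $R=\ell/(Km)$ and $S=KR\,b_m(s)$. In both strings, cut each $m$-block of rate $r\ge2$ into $\lfloor r\rfloor$ consecutive \emph{fragments} with at least $m$ zeros each. Call the fragments and the uncut blocks \emph{segments}. By the definition of $b_m$, each string has exactly $T=KR+S$ segments, say $s=s_1\cdots s_T$ and $t=t_1\cdots t_T$. Since $\lfloor r\rfloor\le2(\lfloor r\rfloor-1)$ for $r\ge2$, each string has at most $2S$ fragments.

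Define the \emph{shortfall} of a segment $u$ to be $f(u)=(1-z(u)/m)^+$. Two uncut blocks have $m$ ones in common, while a fragment and any segment $u$ have $m(1-f(u))$ zeros in common. So Lemma~\ref{lem:shift} applies with
\[
a_{ij}=-f(t_j)\cdot\mathbf 1[s_i\text{ is a fragment}]-f(s_i)\cdot\mathbf 1[t_j\text{ is a fragment}].
\]
Fragments have no shortfall, so the segments of a part $P$ have total shortfall $R\,d_m(P)\le R/8$. Each part consists of at least $R$ segments. Hence any $2R$ or fewer consecutive segments meet at most three parts and have total shortfall at most $3R/8$. Each of the at most $4S$ fragments therefore contributes at least $-3R/8$ to the sum in Lemma~\ref{lem:shift}, and
\[
\LCS(s,t)\ge m\Big(KR+S-R-\frac{4S}{2R}\cdot\frac{3R}8\Big)=m\Big(KR-R+\frac S4\Big)=\big(1-\eps+\tfrac14b_m(s)\big)\ell.\qedhere
\]
\end{proof}

\section{Putting it all together}\label{sec:wrapup}

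\subsection{Statistics}

\begin{definition}
Let $M$ be a scale. The \emph{$M$-statistics} of a dyadic string with at least $M$ ones list, for each of its $M$-blocks $B$ in order, the number $z(B)$ and the numbers $d_m(B),g_m(B),b_m(B)$ for all scales $m\le M$.
\end{definition}

If two strings have the same $M$-statistics, then so do their corresponding blocks at any larger scale. By summing or averaging, such blocks have the same values of $z$ and of $d_m,g_m,b_m$ for $m\le M$. In particular, if one of them is $M$-regular then so is the other.

\subsection{Combining the Imbalanced, Green, and Blue cases}

\begin{lemma}\label{lem:combine}
Let $s$ and $t$ be $M$-regular strings with $\ell$ ones each and the same $M$-statistics. If $d_1(s)\ge\frac12$, then $\LCS(s,t)\ge\frac12(|s|+\eps\ell)$.
\end{lemma}
\begin{proof}
Write $\Lambda=\LCS(s,t)$, and write $d_m,g_m,b_m$ for the values on $s$. Suppose that the conclusion fails, that is,
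\[
(\Lambda-\ell)+(\Lambda-z(s))<\eps\ell .
\]
Matching all the ones gives $\Lambda\ge\ell$. Matching the majority bit in each $M$-block $B$ of $s$ and its counterpart in $t$ gives $\Lambda\ge\sum_B\max\{M,z(B)\}=z(s)+d_M\ell$. Consequently
\[
d_M<\eps\qquad\text{and}\qquad\Lambda<(1+\eps)\ell .
\]
As $d_1\ge\frac12$, there is a scale $m<M$ with $d_m>\frac1{16}\ge d_{2m}$. Note that $2m\le M\le\ell/K$.

Lemma~\ref{lem:green} at scale $m$ shows that $g_m^2<12\eps$. By regularity, every part $P$ of $s$ or $t$ has $d_{2m}(P)\le\frac18$, so Lemma~\ref{lem:blue} at scale $2m$ shows that $b_{2m}<8\eps$. Lemma~\ref{lem:structure} now gives $d_\ell\le d_M<\eps$ and
\[
\frac1{16}<d_m\le d_\ell+g_m+b_{2m}<\sqrt{12\eps}+9\eps<\frac7{128}+\frac1{128}=\frac1{16},
\]
a contradiction.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\subseteq\{0,1\}^N$ with $|C|>2^{(\log N)^A}$. We find distinct $x,y\in C$ with $\LCS(x,y)>(\frac12+\delta_0)N$. After complementing every codeword if necessary, at least half of the codewords have at least $N/2$ ones. Discard the others.

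Choose $L=2^n$ with $N/2<L\le N$, and let $J$ and $M$ be as in Lemma~\ref{lem:entropy}. Then $K^J\le K(n+2)^{12\cdot2^{20}}$, so $M\ge1$ for large $N$. For each remaining codeword $x$, write $\hat x=x'x''$, where $x'$ ends at the $L$-th one of $\hat x$. Record the number of ones in $x$ and the $M$-statistics of $x'$.

A record has at most $1+(3n+4)K^J$ entries. Each entry takes at most $2N+1$ values, because $z(B)$, $Md_m(B)$, $Mg_m(B)$ and $Mb_m(B)$ are integers between $0$ and $2N$. The logarithm of the number of records is thus $O\big((\log N)^{12\cdot2^{20}+2}\big)=o\big((\log N)^A\big)$. So for large $N$, two distinct codewords $x$ and $y$ have the same record.

Apply Lemma~\ref{lem:entropy} to $x'$ to obtain $\ell$. Pair the corresponding $\ell$-blocks of $x'$ and $y'$, and pair $x''$ with $y''$. In each pair $(s,t)$ the two strings have equally many zeros and equally many ones, so $\LCS(s,t)\ge|s|/2$. At least $L/(2\ell)$ of the pairs consist of two $M$-regular blocks. These blocks have $d_1\ge\frac12$, since doubling leaves every second $1$-block without zeros. By Lemma~\ref{lem:combine}, each such pair contributes a further $\eps\ell/2$. Summing over all pairs and using Lemma~\ref{lem:double}, we conclude that
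\[
\LCS(x,y)\ge\frac12\LCS(\hat x,\hat y)\ge\frac12\Big(N+\frac{\eps L}4\Big)>\Big(\frac12+\frac\eps{16}\Big)N=\Big(\frac12+\delta_0\Big)N.\qedhere
\]
\end{proof}

\section{Conclusion and open questions}

Once zero-rich blocks are split into fragments, one scale and one shift per regular substring suffice to beat the trivial matching. We close with two questions.

\begin{enumerate}
\item Guruswami, He and Li conjecture that the size bound can be lowered to $O(\log N)$ for some $\delta_0>0$. Our bound is quasi-polynomial because Lemma~\ref{lem:entropy} produces $\mathrm{poly}\log N$ substrings, and regularity is used only to bound the shortfall near a fragment. Can that shortfall be controlled in another way?
\item Our alignments match a single symbol within each pair of segments. How close to the threshold $\sqrt2-1$ can such alignments come if the segments are chosen more carefully?
\end{enumerate}

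\end{document}
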